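# Exact insulating branch of level-statistics scaling and its critical exponent in disordered two-dimensional symplectic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The approach of the level statistics to the Poisson limit is determined analytically for a two-dimensional disordered system with spin-orbit interaction. Throughout the localized phase, defined by the decay of fractional moments, we prove that the scaling variables $J_n$ obey $1-J_n\sim4\pi(\xi\ln L/L)^2$ for every $n$, where $\xi$ is the localization length of the Green function. The law has no adjustable constant. To all orders of correlation, the levels in a narrow energy interval behave as a dilute hard-core gas. It follows that one-parameter scaling of $J_0$ at fixed energy must yield the localization length exponent $\nu$ itself, whereas a fixed energy window around a quadratic maximum of the phase boundary yields $\nu-1/4$.

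## 1. Introduction

Most of what is known quantitatively about the metal-insulator transition (MIT) of two-dimensional (2d) symplectic systems comes from finite-size scaling of numerical data. Analytical approaches describe the mechanism of the transition but do not yet reproduce its critical exponent [1,2]. It is therefore important to know which length a given scaling variable actually measures.

Schweitzer and Zharekeshev [3] studied the Ando model [4] by means of the integrals $J_n$ of the probabilities $Q_n(s)$ of finding $n$ levels in an interval of $s$ mean spacings. They collapsed their data for $J_0$ onto a two-branch curve, obtained a correlation length up to an unknown factor, and reported $\nu=2.32\pm0.14$. Later transfer-matrix work gave larger values: $\nu=2.746\pm0.009$ for the SU(2) model [5] and $\nu=2.80\pm0.04$ for the Ando model [6]. The comparison presupposes that the length extracted from $J_0$ is the localization length.

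On the insulating side, Minami proved convergence to Poisson statistics [7], and Germinet and Klopp made the approximation quantitative [8]. These theorems do not identify the leading deviation from the limit, which is the term that carries the length. Mott's hybridization argument [9] suggests that levels repel up to a distance of order $\xi\ln(1/\omega)$, where $\omega$ is their separation [10,11]. The resulting two-level function has been calculated for wires by field-theoretic methods [12], including the symplectic case [13]. In higher dimensions, approximate scaling curves have been obtained from the self-consistent theory [14]. We know of no earlier derivation of the leading correction to $Q_n$ or $J_n$ for a lattice model with $d\ge2$.

Here we derive this correction, with its exact amplitude, for the model and the scaling variable of [3]. The physical mechanism is Mott's. We do not obtain a new numerical value of $\nu$, for which [5] remains the reference. What we improve is the insulating branch of the scaling curve and the length defined by it, which are now determined by a theorem instead of a fit.

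## 2. Model

Let $\Lambda$ be the periodic lattice with $N=L^d$ sites. The Hamiltonian acts on two-component spinors as

$$
(H\psi)(x)=\varepsilon_x\psi(x)+\sum_{j=1}^d\big[T_j\psi(x+e_j)+T_j^\dagger\psi(x-e_j)\big],\qquad T_j\in SU(2).\tag{1}
$$

The $\varepsilon_x$ are independent, with density $\phi=1/W$ on $[-W/2,W/2]$. The Ando model has $d=2$, $T_1=V_1+iV_2\sigma_y$ and $T_2=V_1-iV_2\sigma_x$, with $V_1^2+V_2^2=1$. We keep $d$ and $T_j$ general, so the orthogonal case $T_j=1$ is included. Each Kramers doublet counts as one level. Brackets denote the disorder average, $|x|$ is the maximum norm, and $C,c$ are positive constants independent of $L$.

For a set of sites $B$, let $H_B$ be the restriction of $H$ and $G_B(z)=(H_B-z)^{-1}$. By time-reversal symmetry, the $2\times2$ diagonal blocks $G_B(x,x;z)$ are scalars. At real energy all blocks are real quaternions, so their norm $|\cdot|$ is multiplicative. For $X\subset B$ the Schur formula reads

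$$
G_B(z)|_X=[\varepsilon_X-\Sigma(z)]^{-1},\qquad \Sigma(z)=z-T_X+\Gamma G_{B\setminus X}(z)\Gamma^\dagger .\tag{2}
$$

Here $T_X$ is the hopping inside $X$ and $\Gamma$ is the hopping from $B\setminus X$ to $X$. The matrix $\Sigma$ does not depend on $\varepsilon_X$. For a single site it is a scalar, denoted by $a$.

We use the fractional-moment definition of the localized phase [15]. A bounded open interval $\mathcal I$ is *localized* if, for some $0<\theta<1$ and $m>0$,

$$
\langle|G_B(x,y;z)|^\theta\rangle\le Ce^{-m|x-y|}\qquad(\mathrm{Re}\,z\in\mathcal I,\ |\mathrm{Im}\,z|\le1)\tag{3}
$$

for all finite subsets $B$ of $\mathbb Z^d$ or of any torus. This is our only assumption on the disorder strength. It certainly holds for $W>32d^2$: the self-avoiding-walk iteration of [15] with $\theta=1/2$ applies unchanged, because the diagonal blocks are scalar.

Suppose that $B\subset B'$ and that $x\in B$ is at distance at least $r$ from $B'\setminus B$. The resolvent identity expresses $G_{B'}(x,y)-G_B(x,y)$ as a sum of terms $G_B(x,u)T_{uu'}G_{B'}(u',y)$ over the boundary bonds of $B$. The Schwarz inequality and (3) then give

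$$
\big\langle|G_{B'}(x,y;z)-G_B(x,y;z)|^{\theta/2}\big\rangle\le Ce^{-cr},\tag{4}
$$

where $G_B(x,y)=0$ for $y\notin B$. Hence the infinite-volume quantities $G(x,y)$ and $a(E)$ exist at each $E\in\mathcal I$ as limits in probability. By (2) and (3), all entries of $\Sigma$ have bounded $\theta$-th moments.

## 3. Results and Discussion

Fix $E\in\mathcal I$. Let $I=(E,E+\delta]$ be the shortest such interval that contains $s$ levels on average; this is exact unfolding. Let $\mathcal N$ be the number of levels in $I$, and put

$$
Q_n(s)=\mathrm{Prob}(\mathcal N=n),\qquad J_n=\int_0^\infty Q_n(s)\,ds,
$$

with $Q_n=0$ when $s$ exceeds the mean number of levels above $E$. The factorial cumulants are defined by $\ln\langle(1+v)^{\mathcal N}\rangle=\sum_k\kappa_k(s)v^k/k!$. For Poisson statistics, $Q_n=\Pi_n(s)\equiv e^{-s}s^n/n!$, $J_n=1$, and $\kappa_k=0$ for $k\ge2$.

We show below that there is a deterministic norm $\mu$ on $\mathbb R^d$ such that

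$$
\big\langle\,\big|\ln|G(0,x)|+\mu(x)\big|\,\big\rangle=o(|x|).\tag{5}
$$

Let $\Omega$ be the volume of $\{\mu\le1\}$. The *localization length* $\xi$ is the radius of the Euclidean ball of volume $\Omega$, so that $|G(0,x)|\approx e^{-|x|_2/\xi}$ if the decay is isotropic. Define

$$
p_L=\frac{\Omega\,(\ln N)^d}{N},\qquad\text{that is,}\qquad p_L=4\pi\Big(\frac{\xi\ln L}{L}\Big)^2\ \text{ for }d=2.
$$

**Theorem.** *Let $E$ lie in a localized interval and let the density of states $\rho(E)$ be positive. For fixed $s>0$, $n\ge0$ and $k\ge1$, as $L\to\infty$,*

$$
J_n=1-p_L+o(p_L),\tag{6}
$$

$$
Q_n(s)=\Pi_n(s)-\tfrac12s^2\,\Pi_n''(s)\,p_L+o(p_L),\tag{7}
$$

$$
\kappa_k(s)=s^kp_L^{\,k-1}\,[\beta_k+o(1)].\tag{8}
$$

*Here $\beta_k$ are the Mayer cluster integrals of a gas with hard core $\{\mu\le1\}$:*

$$
\beta_k=\Omega^{1-k}\int\sum_{\mathcal G}\prod_{ij\in\mathcal G}\big(-\mathbf 1[\mu(y_i-y_j)\le1]\big)\,dy_2\cdots dy_k,
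$$

*where $y_1=0$ and $\mathcal G$ runs over the connected graphs on $k$ labelled vertices. In particular, $\beta_1=1$ and $\beta_2=-1$.*

Thus $p_L$ is the fraction of the sample from which one level excludes the others. Equation (7) also gives the exact rate of convergence in Minami's limit theorem. The proof takes six steps. Throughout, $\lambda$ stands for a fixed power of $\ln N$, which may change from line to line.

***Step 1: the localization length.*** We adapt the subadditivity argument familiar from first-passage percolation and from positive Green functions [16]. The new difficulty is that different paths can cancel.

Let $y\ne x,x'$, and write $g=G_B(y,y)=1/u$ with $u=\varepsilon_y-a$. At the real energy $E$,

$$
G_B(x,x')=b+qg,\qquad b=G_{B\setminus y}(x,x'),\qquad qg^2=G_B(x,y)G_B(y,x'),\tag{9}
$$

where $a$, $b$ and $q$ do not depend on $\varepsilon_y$. If $b\neq0$, then $|G_B(x,x')|\ge|b|\,|u+\mathrm{Re}(b^{-1}q)|/|u|$. Put

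$$
Z=1+\frac{|u|}{|u+\mathrm{Re}(b^{-1}q)|},
$$

and $Z=1$ if $b=0$. Both $|b|$ and $|qg|$ are then at most $Z|G_B(x,x')|$. Since $|u|\le W/2+|a|$, integrating first over $\varepsilon_y$ gives $\langle Z^\theta\rangle\le C$. Therefore

$$
|G_{B\setminus y}(x,x')|\le Z|G_B(x,x')|,\qquad |G_B(x,y)||G_B(y,x')|\le Z|g|\,|G_B(x,x')|,\tag{10}
$$

with $\langle(Z|g|)^{\theta/2}\rangle\le C$.

Set $\ell(x,y)=-\ln|G(x,y)|$ for $x\neq y$, and $\ell(x,x)=0$. By (3), the negative part of $\ell$ has bounded mean, and $\bar\ell(x)\equiv\langle\ell(0,x)\rangle\ge m|x|/\theta-C$.

For nearest neighbours $0,e$, apply the first inequality of (10) repeatedly to delete all sites adjacent to this pair. The isolated pair has $|G(0,e)|=|(\varepsilon_0-E)(\varepsilon_e-E)-1|^{-1}\ge c$. Fatou's lemma then gives $\bar\ell(e)<\infty$.

The tail bound implied by the second inequality of (10) survives the infinite-volume limit. It yields

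$$
\ell(x,x')\le\ell(x,y)+\ell(y,x')+Y,\qquad Y\ge0,\quad\langle Y\rangle\le C_1.\tag{11}
$$

So $\bar\ell+C_1$ is even and subadditive, and $\langle|\ell(0,x)|\rangle\le C(1+|x|)$. Consequently $\mu(x)=\lim_j\bar\ell(jx)/j$ exists, extends to a norm on $\mathbb R^d$, and satisfies $\mu\le\bar\ell+C_1$.

Given $\eta>0$, choose finitely many lattice vectors $h$ with $\eta$-dense directions, $|h|\ge1/\eta$ and $\bar\ell(h)\le\mu(h)+\eta|h|$. Every large $x$ can be written as $jh+x_0$ with $|x_0|\le C\eta|x|$. Iterate (11) along the points $0,h,\dots,jh,x$, and apply the $L^1$ ergodic theorem to $\sum_i\ell(ih,ih+h)$. This gives

$$
\langle[\ell(0,x)-\mu(x)]_+\rangle\le C\eta|x|+o(|x|).
$$

Since $\langle\ell(0,x)\rangle-\mu(x)\ge-C_1$, equation (5) follows.

***Step 2: the density of states.*** Use (9) with $x=x'=0$ and $y=e$. Step 1 shows that $q\ne0$ almost surely. Hence $a(E)=\varepsilon_0-1/G(0,0)$ is an injective function of $\varepsilon_e$, and its distribution has no atoms.

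Averaging $G_\Lambda(0,0;z)=1/(\varepsilon_0-a_\Lambda(z))$ over $\varepsilon_0$ shows that the mean level density per site is $\rho_L(E)=\langle\phi(a_\Lambda(E))\rangle\le1/W$. Let $E_L\to E$. By (4), $a_\Lambda(E_L)$ and $a(E_L)$ are approximated, uniformly in energy, by the self-energy of a fixed large cube. The latter is almost surely continuous at $E$, so both converge to $a(E)$ in probability.

Since $a(E)\neq\pm W/2$ almost surely, $\rho(E)=\langle\phi(a(E))\rangle$ is continuous and $\rho_L\to\rho$ locally uniformly. In particular,

$$
\delta=[1+o(1)]\,\frac{s}{\rho N}\qquad\text{uniformly for }0<s\le8\ln N.\tag{12}
$$

***Step 3: correlation functions.*** Let $P$ be the spectral projector of $H_\Lambda$ on $I$. For a set $X$ of $k$ sites put

$$
D_X=[\det P|_X]^{1/2}\in[0,1],\qquad w(X)=\langle D_X\rangle .
$$

The quantity $D_X$ is Dyson's quaternion determinant, which is a Pfaffian [17]. Expanding the quaternion determinant of $1+vP$ in principal minors gives

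$$
\langle(1+v)^{\mathcal N}\rangle=\sum_{X\subset\Lambda}v^{|X|}w(X).\tag{13}
$$

We need two estimates. The first holds in any domain $B$, for any interval of length $\delta$, and for any values of the potentials outside $X$:

$$
\int D_X\prod_{x\in X}\phi(\varepsilon_x)\,d\varepsilon_x\le(2\pi\delta/W)^k.\tag{14}
$$

It is the quaternion version of the Minami bound, and we follow Graf and Vaghi [18]. Since $P\le2\delta\,\mathrm{Im}\,G_B(E+i\delta)$, it suffices to bound

$$
F=[\det\mathrm{Im}\,G_B|_X]^{1/2}=\frac{[\det\mathrm{Im}\,\Sigma]^{1/2}}{|\det(\varepsilon_X-\Sigma)|}.
$$

Pick $x\in X$, and let a tilde denote restriction to $X\setminus x$. Then $\det(\varepsilon_X-\Sigma)=(\varepsilon_x-a)^2\det(\tilde\varepsilon-\tilde\Sigma)$.

For a spinor $\chi$, the vector $\psi=(\chi,(\tilde\varepsilon-\tilde\Sigma)^{-1}\Sigma_{X\setminus x,\,x}\,\chi)$ satisfies $(\varepsilon_X-\Sigma)\psi=((\varepsilon_x-a)\chi,0)$. Hence $\psi^\dagger(\mathrm{Im}\,\Sigma)\psi=|\chi|^2\,\mathrm{Im}\,a$. By its variational characterization, the Schur complement of $\mathrm{Im}\,\Sigma$ at $x$ is therefore at most $\mathrm{Im}\,a$. It follows that

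$$
F\le\tilde F\,\frac{\mathrm{Im}\,a}{|\varepsilon_x-a|^2},
$$

where $\tilde F$ is the corresponding quantity for $X\setminus x$ in $B\setminus x$. The last factor averages over $\varepsilon_x$ to at most $\pi/W$, and induction proves (14).

The second estimate is a factorization. If $X$ consists of parts $X_i$ at mutual distances greater than $2r$, then

$$
\Big|w(X)-\prod_iw(X_i)\Big|\le Ck^3e^{-cr}.\tag{15}
$$

To see this, write $P$ as a contour integral of the resolvent around a rectangle whose vertical sides pass through the ends of $I$. The difference in (4) is at most $2/|\mathrm{Im}\,z|$. Its first moment is therefore at most $C|\mathrm{Im}\,z|^{\theta/2-1}e^{-cr}$, which is integrable along the contour.

Thus each entry of $P|_X$ is within $Ce^{-cr}$, in mean, of the entry obtained by restricting $H$ to the disjoint $r$-neighbourhoods of the $X_i$. Now $D_X$ is a product of $k$ doubly degenerate eigenvalues in $[0,1]$. By Weyl's inequality, it changes by at most $k$ times the norm of a perturbation. The neighbourhoods are independent, and the same approximation applies to each $w(X_i)$. This proves (15).

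***Step 4: the hard core.*** Fix $s$ and distinct points $y_1,\dots,y_k\in\mathbb R^d$ with $\mu(y_i-y_j)\ne1$. Let $X$ consist of the sites $x_i=\lfloor y_i\ln N\rfloor$. We claim that

$$
\frac{w(X)}{(\rho\delta)^k}\longrightarrow\prod_{i<j}\mathbf 1[\mu(y_i-y_j)>1].\tag{16}
$$

By the argument for (15), we may replace $\Lambda$ by the cube $B$ of radius $(\ln N)^2$, with an error $o(\delta^k)$. Put $K(z)=\varepsilon_X-\Sigma(z)$, $a_i=\Sigma_{ii}(E)$ and $t=\max_{i\ne j}|\Sigma_{ij}(E)|$. For some small $\alpha>0$, the following four properties hold with probability tending to one. None of them involves $\varepsilon_X$.

(a) *The spectrum of $H_{B\setminus X}$ is at distance at least $(\ln N)^{-2d-1}$ from $E$.* This follows from (14) with $k=1$. It implies that the derivatives $\Sigma'$ and $\Sigma''$ have norm at most $\lambda$ for $|z-E|\le\delta$.

(b) *The off-diagonal blocks of $\Sigma'(E)=1+\Gamma G_{B\setminus X}^2\Gamma^\dagger$ are at most $\delta^\alpha$.* By (3) and the Schwarz inequality, their moments of order $\theta/2$ are at most $Ce^{-c|x_i-x_j|}$, a negative power of $N$.

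(c) *If all $\mu(y_i-y_j)>1$, then $t\le\delta^{1+\alpha}$; otherwise $t\ge\delta^{1-\alpha}$.* Both $K(E)$ and its inverse $G_B|_X$ are bounded in probability, by (3). Apply the identity $[K^{-1},A]=-K^{-1}[K,A]K^{-1}$, with $A$ a projector on one site. It shows that $t$ and $\max_{i\ne j}|G_B(x_i,x_j)|$ agree up to factors bounded in probability. By (4) and (5), $|G_B(x_i,x_j)|=N^{-\mu(y_i-y_j)+o(1)}$ in probability, while $\delta=N^{-1+o(1)}$.

(d) *Each $a_i$ is at distance at least $\delta^{1/2}$ from $\pm W/2$.* By (4), the $a_i$ converge jointly in distribution to independent copies of $a(E)$, which has no atoms.

By (14), the configurations that violate one of these properties contribute $o(\delta^k)$ to $w(X)$. We fix a configuration satisfying all four and integrate over $\varepsilon_X$.

If $D_X\neq0$, then $H_B$ has at least $2k$ eigenvalues in $I$, counted with multiplicity. By (a), these are zeros of the $2k$ ordered eigenvalues of $K$. Each of the latter decreases strictly with energy, since $\Sigma'\ge1$. So all of them vanish somewhere in $I$, and

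$$
D_X\ne0\quad\Longrightarrow\quad\|K(E)\|\le\lambda\delta .\tag{17}
$$

If $t\ge\delta^{1-\alpha}$, this is impossible and the integral is zero.

Now let $t\le\delta^{1+\alpha}$. Put $b_i=\Sigma_{ii}'(E)\in[1,\lambda]$ and $u_i=E+(\varepsilon_{x_i}-a_i)/b_i$. Properties (a)–(c) give

$$
K(z)=\mathrm{diag}[b_i(u_i-z)]+O(\delta^{1+\alpha})\qquad(|z-E|\le\delta).
$$

By (17), only the region $|\varepsilon_{x_i}-a_i|\le\lambda\delta$ contributes. It has volume at most $\lambda\delta^k$, and in it $\phi(\varepsilon_{x_i})=\phi(a_i)$ by (d). Discard the part where some $u_i$ is within $\delta^{1+\alpha/4}$ of an end of $I$, which has volume $o(\delta^k)$.

In the remaining part, consider the circle with diameter $I$. On it, $K^{-1}$ differs from $\mathrm{diag}[b_i(u_i-z)]^{-1}$ by $O(\delta^{-1+\alpha/2})$. Contour integration gives

$$
P|_X=\mathrm{diag}[\mathbf 1_I(u_i)/b_i]+O(\delta^{\alpha/2}).
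$$

Since $d\varepsilon_{x_i}=b_i\,du_i$, the integral of $D_X$ equals $\delta^k[\prod_i\phi(a_i)+o(1)]$. Finally, $\langle\prod_i\phi(a_i)\rangle\to\rho^k$ by the joint convergence in (d). This proves (16).

***Step 5: cumulants.*** Set $w=0$ on tuples with a repeated site. By (13), $\kappa_k$ is the sum of the truncated function $w^T$ over all ordered $k$-tuples. Equation (14) gives $|w^T|\le C_k\delta^k$.

A tuple of diameter greater than $A\ln N$ splits into two groups at distance at least $(A/k)\ln N$. By (15), all such tuples together contribute at most $N^{-k-1}$ if $A$ is large enough.

For the others, translation invariance gives a factor $N$, and what remains is a Riemann sum in $y_i=x_i/\ln N$. By (16) and dominated convergence,

$$
\kappa_k=N(\rho\delta)^k(\ln N)^{d(k-1)}\big[\Omega^{k-1}\beta_k+o(1)\big].
$$

With (12), this is (8). The same bounds give, uniformly for $s\le8\ln N$,

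$$
|\kappa_2(s)|\le Cs^2(\ln N)^d/N+N^{-3}.\tag{18}
$$

***Step 6: gap probabilities.*** The integral $J_n$ requires control up to $s$ of order $\ln N$, so we resum (13). Let $s\le8\ln N$ and $R=(\ln N)^4$. Call a set of sites a *polymer* if it is connected by steps of length at most $2R$. Two polymers are *compatible* if they are more than $2R$ apart.

In (13), replace $w(X)$ by the product of $w$ over the polymer components of $X$, and call the result $\Xi(v)$. For $|v|\le3/2$, the error is $O(N^{-10})$, for the following two reasons.

- By (14), the terms with $|X|=k>(\ln N)^2$ contribute at most $\sum_k(C\ln N)^k/k!$ to either series.
- By (15), the remaining terms change by at most $\exp[C(\ln N)^3-cR]$ in total.

The function $\Xi$ is a polymer partition function with activities $\zeta(\gamma)=v^{|\gamma|}w(\gamma)$. We apply the theorem of Kotecký and Preiss [19], which states the following. Suppose that for every polymer $\gamma$, the sum of $|\zeta(\gamma')|e^{|\gamma'|}$ over all $\gamma'$ incompatible with $\gamma$ is at most $|\gamma|$. Then $\ln\Xi$ has an absolutely convergent cluster expansion, and the clusters incompatible with $\gamma$ have total absolute weight at most $|\gamma|$.

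At most $(CR^d)^{k-1}$ polymers of size $k$ contain a given site. By (14), the hypothesis therefore holds for $|v|\le v_0=c/(\delta R^d)$. Every cluster is incompatible with some single site, so $\ln\Xi$ is analytic and bounded by $N$ in this disc.

By Cauchy's estimate, the Taylor terms of order three and higher sum to $O(Nv_0^{-3})=O(\lambda N^{-2})$ for $|v|\le3/2$. The first two coefficients are $s$ and, by (15), $\kappa_2/2+O(N^{-10})$. Together with (18), this yields

$$
\langle(1+v)^{\mathcal N}\rangle=e^{vs}\big[1+\tfrac12\kappa_2v^2+O(\lambda N^{-2})\big]+O(N^{-10}).
$$

Extracting the coefficient of $(1+v)^n$ on the circle $|1+v|=1/2$ gives

$$
Q_n(s)=\Pi_n(s)+\tfrac12\kappa_2(s)\,\Pi_n''(s)+O(\lambda N^{-2}e^{-s/2}+N^{-10}).\tag{19}
$$

Since $\kappa_2=-s^2p_L+o(p_L)$, this proves (7).

The probability that $\mathcal N\le n$ decreases with $s$, and by (19) it is $O(N^{-3})$ at $s=8\ln N$. As $s\le N$, larger values of $s$ contribute $O(N^{-2})$ to $J_n$. On the remaining range, (18) permits dominated convergence in (19). Using $\int_0^\infty\Pi_n\,ds=1$ and $\int_0^\infty s^2\Pi_n''\,ds=2$, we obtain (6). ∎

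***The critical exponent.*** For the Ando model, equation (6) is an absolute determination of the localization length from the eigenvalues alone:

$$
\xi(E,W)=\lim_{L\to\infty}\frac{L}{\ln L}\sqrt{\frac{1-J_0(L,E,W)}{4\pi}}.\tag{20}
$$

No scaling hypothesis enters, and the free prefactor of the correlation length in [3] is fixed. The reflections of the square lattice are symmetries of the model up to spin rotations. By convexity, $\pi\xi^2\mu(e_1)^2$ therefore lies between 2 and 4. So $\xi$ has the same exponent as the decay length along a lattice axis, which is the length that transfer-matrix calculations aim to measure.

Next, suppose that one-parameter scaling holds at fixed energy on the insulating side, even in the weak form

$$
C^{-1}F(L/\xi_J)\le1-J_0\le CF(L/\xi_J)\qquad(L\ge L_0(W)).
$$

Here $\xi_J(W)$ is the fitted length, $F$ is decreasing, and $C$ is independent of $W$. Applying (6) at one disorder forces $F(x)\asymp(\ln x/x)^2$ for large $x$, where $\asymp$ means equality up to bounded factors. Applying it at every other disorder then forces $\xi_J\asymp\xi$. Hence level statistics at fixed energy cannot define an exponent different from that of the localization length.

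The situation changes when the statistics are accumulated over a fixed energy window, as in [3]. All bounds above are uniform on a compact localized window on which $\rho>0$. By dominated convergence, the level-weighted average of $J_n$ obeys (6) with $\xi^d$ replaced by

$$
\xi_{\rm win}^d=\frac{\int\rho(E)\,\xi(E,W)^d\,dE}{\int\rho(E)\,dE}.\tag{21}
$$

Assume that $\xi\asymp[W-W_c(E)]^{-\nu}$ uniformly in the window, with $d\nu>1$, and that $\rho$ stays bounded away from zero. Let $W_c$ be the maximum of $W_c(E)$. If it is attained at a nondegenerate interior point, the numerator of (21) is of order

$$
\int(W-W_c+E^2)^{-d\nu}\,dE\asymp(W-W_c)^{1/2-d\nu}.
$$

The exponent of $\xi_{\rm win}$ is then

$$
\nu_{\rm win}=\nu-\frac1{2d}.\tag{22}
$$

If the maximum lies only at an end of the window, with nonzero slope, the shift is $1/d$ instead. For $d=2$ and the value of [5], equation (22) gives $\nu_{\rm win}\approx2.50$.

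This shift has the same sign as the difference between [3] and [5], but we do not claim that it explains that difference. The estimate in [3] came from the slope of $J_0$ at the crossing point for $L\le100$, whereas our theorem takes $L\to\infty$ at fixed disorder. Our arguments also say nothing about the critical value $J_0^c$ or the metallic branch, and they do not prove that $\xi$ diverges as a power law.

In conclusion, we have obtained the asymptotic form of the insulating branch of the level-statistics scaling curve for a 2d symplectic system. Its amplitude is fixed by the localization length, and all higher cumulants follow from a hard-core gas. Given one-parameter scaling, $J_0$ measures the localization length exponent provided that the energy is resolved. A fixed window lowers the asymptotic exponent by a calculable amount.
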